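\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\E{\mathbb{E}}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title{Choosing many integers with small least common multiples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $g(N)$ be the largest size of a set of natural numbers whose pairwise least common multiples are all at most $N$. Erd\H{o}s asked for the value of $g(N)$ in 1951. Chen proved that $g(N)\sim\sqrt{9N/8}$, and the best error term known has size $N^{1/2-o(1)}$. We show that
$$ g(N)=\sqrt{9N/8}+O(\log^* N),$$
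where $\log^*$ is the iterated logarithm. By a result of Chen and Dai, this error term is of the best possible order. Using a recently announced zero-free half-plane for Dedekind zeta functions, we also find its maximal size up to an additive constant. Finally, we show that the set proposed by Erd\H{o}s is exactly optimal for a positive proportion of $N$.
\end{abstract}

\maketitle

\section{Introduction}

Let $N\geq 2$ be a natural number. We say that two natural numbers $a,b$ \emph{conflict} if $\lcm(a,b)>N$. A set $A\subset\{1,\dots,N\}$ is \emph{admissible} if no two of its elements conflict. We write $g(N)$ for the largest size of an admissible set, and call an admissible set of that size \emph{optimal}.

\begin{example}\label{example}
For $N=200$, the set $\{1,2,\dots,10\}\cup\{12,14,16,18,20\}$ is admissible. It stays admissible when $24$ is added, because $24$ shares enough factors with the larger elements. Hence $g(200)\geq 16$.
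\end{example}

The sequence $g(N)$ begins $1,2,2,3,3,4,4,4,4,4,4,6,\dots$ (OEIS A068509). Elements $a<b$ of an admissible set $A$ satisfy $1/a-1/b\geq 1/\lcm(a,b)\geq 1/N$, so
\begin{equation}\label{tail}
 \#\{a\in A: a>Z\}\leq N/Z+1
\end{equation}
for every $Z>0$. This gives the trivial bound $g(N)\leq 2\sqrt N+1$. In the other direction, put
$$ M=\sqrt{N/2},\qquad n=\lfloor M\rfloor .$$
The set $B$ consisting of the odd numbers up to $M$ and the even numbers up to $2M$ is admissible, and has $\lceil 3n/2\rceil=\sqrt{9N/8}+O(1)$ elements. We study the remainder
$$ R(N)=g(N)-|B|\geq 0 .$$

Erd\H{o}s asked in 1951 for the value of $g(N)$, and suggested that $B$ is optimal; see \cite[p.~183]{erdos}, \cite[B26, E2]{guy} and problem \#441 at \url{https://www.erdosproblems.com}. Choi \cite{choi1,choi2} lowered the constant $2$ in the trivial bound to $1.638$ and then to $1.43$. Chen \cite{chen} proved that $R(N)=o(\sqrt N)$, and that an optimal set differs from $B$ in $o(\sqrt N)$ elements. The best upper bound we know of is that of Dai and Chen \cite{dai-chen}:
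\begin{equation}\label{old}
 R(N)\ll (N/\log N)^{1/2}\log\log N .
\end{equation}
Chen and Dai \cite{chen-dai} then showed that $R$ is unbounded: $R(N)\geq\log^*N-O(1)$ infinitely often. Here $\log^*x$ is the number of times the logarithm must be applied to $x$ to reach a value at most $1$.

We show that their lower bound is the truth. One part of our result uses the following statement.

\begin{quote}
(H) There is an absolute constant $\theta<1$ such that, for every number field $K$, the Dedekind zeta function $\zeta_K(s)$ has no zero with $\operatorname{Re}s>\theta$.
\end{quote}

\begin{theorem}[Main theorem]\label{main}\
\begin{itemize}
\item[(i)] One has $R(N)\leq 2\log^*N+O(1)$. In particular,
$$ g(N)=\sqrt{9N/8}+O(\log^*N).$$
\item[(ii)] Every optimal set differs from $B$ in $O(\log^*N)$ elements, each of which lies within $O(\log N)$ of $\sqrt{N/2}$ or of $\sqrt{2N}$.
\item[(iii)] One has $\max_{N\leq Z}R(N)\geq\log^*Z-O(1)$. If {\rm(H)} holds, then
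$$ \max_{N\leq Z}R(N)=\log^*Z+O(1).$$
\item[(iv)] For each $r\geq0$, the set $\{N:R(N)=r\}$ has a natural density $\delta_r$. These densities sum to $1$, infinitely many of them are positive, and $\delta_0>0$.
\end{itemize}
\end{theorem}

\begin{remark}
Statement (H) with $\theta=7/8$ is contained in the main theorem of the recent preprint of Liu \cite{liu}. That preprint builds on work of OpenAI \cite{openai}, and reports the earlier value $\theta=31/32$ of Cureton and Thorner. Since these results are new, we keep (H) as an explicit hypothesis. It is used only for the upper bound in (iii). The lower bound in (iii) is essentially the result of \cite{chen-dai}.
\end{remark}

We view an optimal set as the result of a trade, in which some numbers are added to $B$ and those that conflict with them are removed. The proof shows, in increasingly precise stages, that few trades are profitable.

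\begin{itemize}
\item In Section \ref{discharge-sec}, a \emph{discharging} argument gives a short proof of Chen's theorem that the trade is small.
\item In Section \ref{count-sec}, we show by \emph{counting conflicts} that numbers added in a crowd cost about twice what they gain.
\item In Section \ref{tower-sec}, we show that the remaining added numbers have \emph{tower-type spacing}. This gives (i) and (ii).
\item In Section \ref{two-sec}, an obstruction coming from \emph{powers of two} replaces the constant $2$ by $1$. This gives (iii).
\item In Section \ref{typical-sec}, we show that the trade is bounded for \emph{typical} $N$, and deduce (iv).
\end{itemize}

\section{Notation and basic estimates}

The symbols $O(\cdot)$ and $\ll$ carry absolute implied constants, and $N$ is assumed to be large. The letters $p,q,\ell$ denote primes, $\nu_p$ is the $p$-adic valuation, and $P(x)=\prod_{p\leq x}p\leq4^x$. We write $x_+=\max(x,0)$, and $\E f$ for the mean of a periodic function $f$ on $\Z$.

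Besides the prime number theorem and the classical bounds $\varphi(m)\gg m/\log\log m$ and $2^{\omega(m)}=m^{o(1)}$, we use two standard facts. The first is the moment bound
\begin{equation}\label{moment}
 \sum_{m\leq Z}(m/\varphi(m))^4\ll Z;
\end{equation}
see \cite[Chapter 2]{mv}. The second follows from the fundamental lemma of the sieve \cite[Chapter 6]{ik}: if $L$ is large and $2\leq y\leq\log^4L$, then any interval of length at least $L/2$ contains $\gg L/\log y$ integers with no prime factor up to $y$.

\subsection{Cores and offsets}

The \emph{core} $c(a)$ of a natural number $a$ is $a$ if $a$ is odd, and $a/2$ if $a$ is even. Thus $B=\{a:c(a)\leq M\}$, and at most two numbers have a given core. One always has $\lcm(a,b)\leq2\lcm(c(a),c(b))$, with equality unless $a,b$ are both odd. Hence conflicting numbers satisfy $\lcm(c(a),c(b))>M^2$, and
\begin{equation}\label{conflict}
 \text{$a,b$ conflict if they are not both odd, $\gcd(c(a),c(b))=1$, and $c(a)c(b)>M^2$.}
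\end{equation}
The \emph{offset} of a core $m$, or of a number with that core, is $|m-M|$.

Throughout, $A$ is an optimal set, and we write
$$ X=A\setminus B,\qquad Y=B\setminus A,\qquad k=|Y|,\qquad\text{so that}\quad R(N)=|X|-k\geq0 .$$
Let $S$ be the set of cores of elements of $X$, and let $m\in S$ have offset $i=m-M$. A \emph{partner} of $m$ is an integer $m'\in(M^2/m,M]$ coprime to $m$. By \eqref{conflict}, each partner has $2m'\in Y$, so there are at most $k$ partners. Writing $d=m-m'$, we find that
\begin{equation}\label{window}
 \text{at most $k$ integers $d\in\Big[i,\ 2i-\frac{i^2}{M+i}\Big)$ are coprime to $m$.}
\end{equation}
When $i\leq M$, this interval contains $[i,3i/2)$.

\subsection{Avoiding large common factors}

\begin{lemma}[Nearly coprime pairs]\label{pair}
Let $0<\eta<1$, let $y\geq4/\eta^2$ be an integer, and let $Q$ have no prime factor exceeding $y$. Let $H$ be large in terms of $\eta,Q$. Suppose that $U,V$ are disjoint sets of integers in a common interval of length $H$, and that each of them has at least $\eta H/Q$ elements and lies in a single residue class modulo $Q$. Then some $u\in U$ and $v\in V$ have no common prime factor exceeding $y$.
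\end{lemma}

\begin{proof}
A common prime factor divides $u-v\neq0$, so it is at most $H$. The number of pairs with a common prime factor exceeding $y$ is therefore at most
\[ \sum_{y<p\leq H}\Big(\frac H{Qp}+1\Big)^2\leq\frac{2H^2}{Q^2y}+2H<\Big(\frac{\eta H}Q\Big)^2. \qedhere\]
\end{proof}

\section{Discharging}\label{discharge-sec}

Our starting point is the following result of Chen \cite{chen}, who also used a sieve to control common divisors. We include a short proof.

\begin{proposition}[Stability]\label{stable}
One has $k\leq|X|=o(M)$ as $N\to\infty$.
\end{proposition}

We deduce this from an inequality for sequences. Let $f_0(r)=1$ for odd $r$ and $f_0(r)=2$ for even $r$.

\begin{lemma}[A sequence inequality]\label{seq}
Let $f\colon\Z\to[0,\infty)$ be periodic. Suppose that $f(r)f(r+d)\leq2d$ for all $r$ and all $d\geq1$, and that $f(r)f(r+2)\leq2$ for odd $r$. Then $\delta=\frac32-\E f$ is non-negative, and $\E(f-f_0)_+\ll\delta$.
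\end{lemma}

\begin{proof}
Define the \emph{deficit} of the edge $\{r,r+1\}$ to be $3-f(r)-f(r+1)$, so that the mean deficit is $2\delta$. Call $r$ a \emph{peak} if $f(r)>2$. The identity
\begin{equation}\label{identity}
 2(3-\alpha-\beta)=(2-\alpha)(2-\beta)+(2-\alpha\beta)
\end{equation}
shows that an edge containing no peak has non-negative deficit.

Consider consecutive peaks, with heights $T\geq T'>2$ and at distance $d$. Then $d\geq TT'/2>T$. We claim that the $d$ edges between them have total deficit at least $\frac1{20}(T-2)+\frac1{20}(T'-2)$.

Put $D=\lceil3T/5\rceil$ and $D'=\lceil3T'/5\rceil$, so that $D\geq D'\geq2$. At distance $j\geq1$ from the peak of height $T$, we have $f\leq2j/T$. Hence the first $D$ edges on either side of this peak have total deficit at least
$$ 3D-T-\frac{2D^2}T=\frac{(T-D)(2D-T)}T\geq\frac{T-2}{20}.$$
Here we used $2D-T\geq T/5$ and $T-D\geq(T-2)/4$. The latter holds because $D=2$ for $T\leq10/3$, and $D<3T/5+1$ otherwise. The same bound applies at the other peak, so the claim holds when $d\geq D+D'$.

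Now $T>5(D-1)/3$. If $D'\geq3$, then $T'>10/3$ and $d>5T/3>2D-1$. If $D'=2$ and $D\geq4$, then $d>T>D+1$. In both cases $d\geq D+D'$. Only two cases remain.
\begin{itemize}
\item $d=3$. Then $T,T'<3$, and the total deficit is at least
$$9-(T+4/T)-(T'+4/T')\geq1/3.$$
\item $d=4$, $D=3$ and $D'=2$. Then $10/3<T<4$ and $T'<3$, and the total deficit is at least
$$12-(T+12/T)-(T'+4/T')\geq2/3.$$
\end{itemize}
This proves the claim. Averaging gives $\E(f-2)_+\leq20\delta$, and in particular $\delta\geq0$.

The function $f'=\min(f,2)$ obeys the same hypotheses, and its deficits are non-negative with mean at most $42\delta$. Let $r$ be odd, let $\alpha,\beta,\gamma$ be the values of $f'$ at $r,r+1,r+2$, and let $\varepsilon$ be the total deficit for $f'$ of the two edges joining these points. One of $\alpha,\gamma$ is at most $\sqrt2$, so \eqref{identity} gives $2-\beta\leq4\varepsilon$. Since $\alpha\leq2$ and $\alpha\beta\leq2$, we obtain $\alpha-1\leq2-\beta\leq4\varepsilon$. Averaging over odd $r$ gives $\E(f'-f_0)_+\ll\delta$, and the lemma follows.
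\end{proof}

\begin{proof}[Proof of Proposition \ref{stable}]
Fix a small $\eta>0$, and set
$$H=M/\eta,\qquad y=\lceil4/\eta^4\rceil,\qquad Q=(y!)^2,\qquad h=\lceil\eta M/Q\rceil.$$
Let $f(r)M$ be the $h$-th largest element of $A\cap[1,H]$ that is congruent to $r$ modulo $Q$. If there are fewer than $h$ such elements, put $f(r)=0$.

We check that $f$ obeys the hypotheses of Lemma \ref{seq}. For $d>y$ this follows from $f\leq1/\eta$. Suppose that $d\leq y$ and $f(r)f(r+d)>0$. Apply Lemma \ref{pair}, with $\eta^2$ in place of $\eta$, to the $h$ largest elements in each of the two classes. We obtain $a,b\in A$ with
$$a\geq f(r)M,\qquad b\geq f(r+d)M,\qquad b-a\equiv d\pmod Q,$$
and with no common prime factor exceeding $y$. For $p\leq y$ we have $\nu_p(d)<\nu_p(Q)$, and so $\nu_p(b-a)=\nu_p(d)$. Thus $\gcd(a,b)$ divides $d$, and it equals $1$ if $d=2$ and $r$ is odd. Since $ab\leq2M^2\gcd(a,b)$, both hypotheses follow.

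By \eqref{tail}, only $O(\eta M)$ elements of $A$ exceed $H$. Counting the others class by class gives
$$ |A|\leq M\,\E f+O(\eta M),\qquad |X|\leq M\,\E(f-f_0)_++O(\eta M).$$
As $|A|\geq|B|=3M/2+O(1)$, we have $\delta\ll\eta$ in Lemma \ref{seq}. Hence $|X|\ll\eta M$, and $\eta$ was arbitrary.
\end{proof}

\section{Counting conflicts}\label{count-sec}

Let $k_0$ be a sufficiently large absolute constant, and set
$$ \kappa=\max(k,k_0),\qquad F=\exp(400\log^2\kappa).$$
Let $X_0$ consist of the elements of $X$ whose offset is either at most $F$ or greater than $M$. Let $Y_0$ consist of the elements of $Y$ whose offset is at most $F$.

\begin{proposition}[Crowded additions are unprofitable]\label{crowd}
One has $|X_0|\leq\frac12|Y_0|+\frac14\kappa$.
\end{proposition}

The main term comes from the smallest offsets, which we treat first.

\begin{lemma}[Two for one]\label{twoforone}
Let $0<\eta<1$, and let $L\leq\min(\eta M,F)$ be large in terms of $\eta$. Then at most $\frac12|Y_0|+O(\eta L)$ elements of $X$ have offset at most $L$.
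\end{lemma}

\begin{proof}
Let $y=\lceil4/\eta^2\rceil$, let $Q$ be the product of the odd primes up to $y$, and let $h=\lceil\eta L/Q\rceil$. Define the \emph{type} of a natural number $a$ to be $\min(\nu_2(a),2)$, regarded as an element of $\Z/3\Z$. The \emph{cell} $(\tau,x)\in\Z/3\Z\times\Z/Q\Z$ consists of the $a$ of type $\tau$ with $c(a)\equiv x\pmod Q$. The map $a\mapsto c(a)$ identifies each cell with the natural numbers in one residue class modulo $2Q$.

Call the cells $(\tau,x)$ and $(\tau',x')$ \emph{opposed} if $\tau\neq\tau'$ and $x-x'\in\{\pm1,\pm2\}$. Two numbers from opposed cells are not both odd, and their cores are distinct and share no prime up to $y$. Lemma \ref{pair}, with modulus $2Q$ and $H=2L$, therefore gives the following.

\begin{quote}
($*$) Given $h$ numbers of offset at most $L$ in each of two opposed cells, one can choose one from each cell so that their cores are coprime.
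\end{quote}

Call a cell $\Gamma$ \emph{heavy} if it contains at least $h$ elements of $X$ with offset at most $L$. In that case, let $t_\Gamma$ be the $h$-th largest of these offsets. The number of such elements in $\Gamma$ is then at most $h+t_\Gamma/(2Q)$. By ($*$) and \eqref{conflict}, no two heavy cells are opposed.

Let $\Gamma'$ be opposed to a heavy cell $\Gamma$. If $t_\Gamma\leq i\leq L$ and $0\leq j\leq t_\Gamma-\eta L$, then $M(i-j)\geq L^2>ij$, that is, $(M+i)(M-j)>M^2$. By ($*$) and \eqref{conflict}, fewer than $h$ of the elements of $B\cap\Gamma'$ with offset at most $t_\Gamma-\eta L$ can lie in $A$. Hence
\begin{equation}\label{target}
 |Y_0\cap\Gamma'|\geq\frac{t_\Gamma-\eta L}{2Q}-1-h\geq\frac{t_\Gamma}{2Q}-3h .
\end{equation}

To each heavy cell $(\tau,x)$ we assign the two cells
$$ (\tau+1,x+1)\quad\text{and}\quad(\tau+2,x+2),$$
both of which are opposed to it. No cell is assigned twice, since $(\tau+1,x+1)=(\tau'+2,x'+2)$ would make the heavy cells $(\tau,x)$ and $(\tau',x')$ opposed. There are $3Q$ cells, so summing \eqref{target} gives
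$$\sum_{\Gamma\text{ heavy}}\frac{t_\Gamma}{2Q}\leq\frac12|Y_0|+9Qh.$$
The number of elements to be counted is thus at most $\frac12|Y_0|+12Qh$, as required.
\end{proof}

The larger offsets are handled by showing that few integers have few partners. Estimates of this kind are familiar from work on coprime matchings, such as \cite{ps}.

\begin{proof}[Proof of Proposition \ref{crowd}]
We choose a large constant $C$, then $\eta$ small in terms of $C$, then $k_0$ large in terms of both. By Proposition \ref{stable}, $\kappa=o(M)$. We divide the offsets $i$ into four ranges, and assume $i\leq M$ in the first three.

\emph{Small offsets: $i\leq C\kappa$.} By Lemma \ref{twoforone}, these contribute at most $\frac12|Y_0|+O(\eta C\kappa)$ elements.

\emph{Medium offsets: $C\kappa<i\leq\kappa\log^2\kappa$.} Let $C\kappa\leq L\leq\kappa\log^2\kappa$ and $y=(L/\kappa)^2$. Suppose that $m\in S$ has offset $i\in(L,2L]$. The interval $[i,3i/2)$ contains $\gg L/\log y=\kappa\sqrt y/\log y$ integers with no prime factor up to $y$. This is more than $2k$ if $C$ is large. By \eqref{window}, at least half of these integers share with $m$ a prime $p\in(y,3L]$, and each such prime divides at most $3L/p$ of them. Therefore
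$$ \sum_{p\mid m,\ y<p\leq3L}\frac1p\gg\frac1{\log y}.$$
Each $p\leq3L$ has at most $4L/p$ multiples in $(M+L,M+2L]$. So the sum of the left-hand side over all integers $m$ in that interval is at most $4L\sum_{p>y}p^{-2}\ll L/(y\log y)$. It follows that $O(L/y)=O(\kappa^2/L)$ elements of $S$ have offset in $(L,2L]$. Summing over dyadic $L$, this range contributes $O(\kappa/C)$.

\emph{Large offsets: $\kappa\log^2\kappa<i\leq F$.} Suppose that two elements of $S$ have offsets in $[L,1.1L]$, where $L\geq\kappa\log^2\kappa$. No prime in $[1.1L,1.5L)$ divides both of them, so by \eqref{window} there are at most $2k$ such primes. This contradicts the prime number theorem. Hence this range contributes $O(\log F)=O(\log^2\kappa)$.

\emph{Remote offsets: $i>M$.} Suppose that $m\in S$ satisfies $2M<m\leq N$. Every integer in $(M/2,M]$ coprime to $m$ is a partner, so
\begin{equation}\label{remote}
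 k\geq\frac M2\frac{\varphi(m)}m-O(2^{\omega(m)})\geq\frac M4\frac{\varphi(m)}m\gg\frac M{\log\log N}.
\end{equation}
Put $Z=M^3/k^2$. By \eqref{moment}, there are $O(Z(k/M)^4)=O(k^2/M)$ such $m$ up to $Z$. By \eqref{tail}, at most $2k^2/M+1$ elements of $A$ exceed $Z$. Hence this range contributes at most $1+o(\kappa)$.

With our choice of constants, the contributions other than $\frac12|Y_0|$ add up to at most $\kappa/4$.
\end{proof}

\section{Tower-type spacing}\label{tower-sec}

Let $m_1<\dots<m_s$ be the elements of $S$ with offset in $(F,M]$, and write
$$ i_j=m_j-M,\qquad v_j=\tfrac13\log\log i_j .$$
All the $v_j$ are large, since $k_0$ is. We show that each $m_j$ must be divisible by most primes of a certain size. The reason is the classical fact that products of powers of two primes are finely spaced on a logarithmic scale (compare \cite{tijdeman}).

\begin{proposition}[One exponential per step]\label{tower}
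For $2\leq j\leq s$, one has $v_j\geq\exp(v_{j-1})$.
\end{proposition}

\begin{proof}
Put $z=\exp(\frac1{10}\sqrt{\log i_{j-1}})\geq\kappa^2$, and let $\mathcal P$ be the set of primes in $(z,3z/2]$. Let $m$ be either $m_{j-1}$ or $m_j$, and let $i\geq\exp(100\log^2z)$ be its offset. We claim that more than two thirds of the primes in $\mathcal P$ divide $m$.

Suppose instead that the set $E$ of primes in $\mathcal P$ not dividing $m$ has size at least $|\mathcal P|/3$. Let $p$ and $q$ be its least and greatest elements. By the prime number theorem, an interval of length $0.15z$ contains at most $(0.3+o(1))|\mathcal P|$ elements of $\mathcal P$. Hence $1.1<q/p<3/2$.

Given $r\in E\setminus\{p,q\}$, choose $u$ with $p^u\leq i/r<p^{u+1}$. Then $u\geq90\log z$, and so $q^u>1.1^up^u>p^{u+1}$. The sequence
$$ rp^u,\ rp^{u-1}q,\ \dots,\ rq^u$$
starts at or below $i$, ends above $i$, and has common ratio less than $3/2$. One of its terms therefore lies in $[i,3i/2)$. These terms are coprime to $m$, and are distinct for distinct $r$. Since $|E|-2>k$, this contradicts \eqref{window} and proves the claim.

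It follows that at least one third of the primes in $\mathcal P$ divide $m_j-m_{j-1}$, which lies in $(0,i_j)$. Thus $\log i_j\geq\frac13|\mathcal P|\log z\geq z/7$, and
\[ v_j\geq\tfrac1{30}\exp(3v_{j-1}/2)-1\geq\exp(v_{j-1}). \qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i), (ii)]
By Proposition \ref{tower}, $\log^*v_j\geq\log^*v_{j-1}+1$, and so $s\leq\log^*N$. By Proposition \ref{crowd},
$$ k\leq|X|\leq|X_0|+2s\leq\tfrac34k+\tfrac14k_0+2s .$$
Hence
\begin{equation}\label{ks}
 R(N)\leq2s+k_0/4,\qquad \kappa\leq8s+k_0 .
\end{equation}
This proves (i), and shows that $|X|+|Y|=R(N)+2k\ll\log^*N$.

In view of \eqref{remote}, there are no remote offsets. If $s=0$, then $\kappa=k_0$ by \eqref{ks}, and all offsets in $X$ are $O(1)$. Otherwise $i_s$ is the largest offset in $X$. For each $j$, the inequality $i_j>F$ and \eqref{window} show that
\begin{equation}\label{most}
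 2k+1\leq\sqrt{i_j},\quad\text{and all but at most $k$ primes in $[i_j,3i_j/2)$ divide $m_j$.}
\end{equation}
Thus $N\geq m_s\geq\exp(i_s/3)$, and all offsets in $X$ are $O(\log N)$. Finally, since $A$ is optimal, each $b\in Y$ conflicts with some $a\in X$. Then $c(a)c(b)>M^2$, so $b$ has a smaller offset than $a$. This proves (ii).
\end{proof}

\section{Powers of two}\label{two-sec}

We now prove Theorem \ref{main}(iii). For the lower bound we extend Example \ref{example}, adding to $B$ a sparse sequence of highly divisible numbers in the manner of \cite{chen-dai}.

\begin{proposition}[Lower bound]\label{lower}
Let $u_1=2$ and $u_{j+1}=u_j+P(2u_j)$. If $n\equiv-u_r\pmod{P(2u_r)}$ and $n\geq3u_r$, then $R(N)\geq r$.
\end{proposition}

\begin{proof}
We add to $B$ the numbers $2(n+u_j)$ for $j\leq r$. Each new core $m=n+u_j$ is divisible by $P(2u_j)$ and is at most $4n/3$. Two new cores are both even, so their least common multiple is at most $8n^2/9$.

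Now let $m'\leq n$. If $m-m'>2u_j$, then $mm'<n^2$. Otherwise $2\leq m-m'\leq2u_j$. Any prime factor of $m-m'$ then divides both $m$ and $m'$, so $\lcm(m,m')\leq mm'/2<n^2$. The enlarged set is therefore admissible.
\end{proof}

We have $4u_{j+1}\leq\exp(4u_j)$. Taking $n=2P(2u_r)-u_r$ and $N=2n^2$ thus gives $R(N)\geq r$ with $\log^*N\leq r+O(1)$. This is the lower bound in (iii).

The factor $2$ in (i) arises because $A$ might contain both $m_j$ and $2m_j$, with $m_j$ odd. We call such an index $j$ \emph{double}. Since an odd number is coprime to every power of two, a double index has a cost, which we measure with the next lemma. Its proof is in Appendix \ref{app}.

\begin{lemma}[Powers of two modulo many primes]\label{kummer}
Assume {\rm(H)}. There is $c>0$ such that the following holds for large $x$. Let $t\geq0$ and $1\leq W\leq2x$ be integers with $2^t\neq W$. If all but at most $\sqrt x$ primes in $[x,3x/2)$ divide $2^t-W$, then $t\geq\exp(x^c)$.
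\end{lemma}

\begin{proof}[Proof of the upper bound in Theorem \ref{main}(iii)]
Let $s'$ be the number of double indices, and let $Y_1=Y\setminus Y_0$. By Proposition \ref{crowd},
\begin{equation}\label{account}
 R(N)=|X_0|+s+s'-|Y_0|-|Y_1|\leq s+s'-\tfrac34|Y_1|+O(1).
\end{equation}
Let $j\geq2$ be double. By (ii), the interval in \eqref{window} for $m_j$ contains $[i_j,2i_j-1]$. Let $2^t$ be the power of two in $[i_j-1,2i_j-2)$, and put $b=m_j-2^t$. Then $b$ is odd and coprime to $m_j$, and $-1\leq M-b<i_j-2$.

\emph{Case 1: $M-b\geq i_{j-1}$.} Then $b$ is a partner of $m_j$, so both $b$ and $2b$ conflict with $2m_j$. They are two elements of $Y_1$ with offset in $[i_{j-1},i_j)$. These intervals are disjoint, so at most $|Y_1|/2$ indices fall into this case.

\emph{Case 2: $M-b<i_{j-1}$.} Put $x=i_{j-1}$ and $W=m_{j-1}-b\in[x-1,2x)$, so that
$$ 2^t-W=m_j-m_{j-1}\neq0 .$$
Each odd prime $q\leq i_j$ has a multiple $2^aq$ in $[i_j,2i_j)$, and this multiple is coprime to $m_j$ unless $q\mid m_j$. By \eqref{window}, all but at most $k+1$ of the odd primes up to $i_j$ divide $m_j$. Also $i_j\geq3x/2$, by Proposition \ref{tower}. Together with \eqref{most} for $m_{j-1}$, this shows that all but at most $2k+1\leq\sqrt x$ primes in $[x,3x/2)$ divide $2^t-W$.

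Lemma \ref{kummer} now gives $t\geq\exp(x^c)$. Since $i_j>2^{t-1}$ and $x=\exp\exp(3v_{j-1})$, we obtain
$$ v_j\geq x^c/4\geq\exp\exp(v_{j-1}).$$

Thus $\log^*v_j-\log^*v_{j-1}$ is at least $2$ in Case 2, and at least $1$ for every $j\geq2$. If $s''$ indices fall into Case 2, it follows that $s+s''\leq\log^*N$. As $s'\leq1+|Y_1|/2+s''$, the bound \eqref{account} gives $R(N)\leq\log^*N+O(1)$.
\end{proof}

\section{The typical regime}\label{typical-sec}

It remains to prove Theorem \ref{main}(iv). Let $T$ be a large integer. Define $R_T(N)$ to be the maximum of $|A'|-|B|$ over admissible sets $A'$ that differ from $B$ only in numbers with core in $(n-T,n+T]$. Clearly $0\leq R_T(N)\leq2T$.

\subsection{Truncating the trade}

Call $n$ \emph{exceptional} if, for some integer $u>T$, all but at most $\sqrt u$ primes in $[u,1.4u]$ divide $n+u$. We claim that $R(N)=R_T(N)$ whenever $n$ is large and not exceptional.

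Indeed, suppose that $\max S=n+u$ with $u>T$. As $T$ is large, the proof of (ii) shows that $s\geq1$ and $n+u=m_s$. Since $u-1<i_s\leq u$, it follows from \eqref{most} that $n$ is exceptional. So for other $n$, all cores in $X$ are at most $n+T$. Each element of $Y$ conflicts with an element of $X$, and hence has core greater than $M^2/(n+T)>n-T$. This proves the claim.

For a given $u$, there are at most $u^{\sqrt u}$ choices for the set of primes in $[u,1.4u]$ that do not divide $n+u$. The product $\Pi$ of the other primes in this interval is at least $e^{u/3}$, which forces $u\ll\log n$. The number of exceptional $n\leq Z$ is therefore at most
\begin{equation}\label{exceptional}
 \sum_{T<u\ll\log Z}u^{\sqrt u}\big(Ze^{-u/3}+1\big)\ll Ze^{-T/4}+Z^{o(1)} .
\end{equation}
Each $n$ arises from $O(n)$ values of $N$. So $R=R_T$ outside a set of upper density $O(e^{-T/4})$.

\subsection{Existence of the densities}

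Let $n$ be large in terms of $T$. A number with core at most $n-T$ conflicts with no number whose core is at most $n+T$. Two numbers with cores $n+u$ and $n+u'$ in $(n-T,n+T]$ conflict exactly when the three conditions in \eqref{conflict} hold. The parity and coprimality of these cores depend only on $n$ modulo $P(2T)$. Moreover,
$$ (n+u)(n+u')-M^2=n\big(u+u'-2(M-n)\big)+O(T^2).$$
Outside a set of $N$ of density zero, $R_T(N)$ is therefore determined by $n$ modulo $P(2T)$ and by whether $M-n<1/2$.

The sequence $\sqrt{N/2}$ is equidistributed modulo $P(2T)$, so every level set of $R_T$ has a density. Letting $T\to\infty$, we see that the $\delta_r$ exist and sum to $1$. By Proposition \ref{lower}, $\sum_{r'\geq r}\delta_{r'}>0$ for every $r$. So infinitely many $\delta_r$ are positive.

\subsection{When the construction of Erd\H{o}s is optimal}

Suppose that $n$ is large, that $w=n+1$ is divisible by $P(2T)$, and that $M-n<1/3$. We show that $R_T(N)=0$.

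Let $0\leq u<T$ and $1\leq v\leq u+1$, with $\gcd(u,v)=1$. Then
$$(w+u)(w-v)\geq n^2+n-T^2>M^2.$$
The cores $w+u$ and $w-v$ are also coprime. Indeed, a common prime factor would divide $u+v\leq2T$, hence $w$, and hence both $u$ and $v$. By \eqref{conflict}, the following injection therefore sends each number to an element of $B$ that conflicts with it:
\begin{align*}
 2(w+u)&\mapsto2(w-u-1) &&(u\text{ even}),\\
 w+u&\mapsto2(w-u-1) &&(u\text{ odd}),\\
 2(w+u)&\mapsto w-u+2 &&(u\geq3\text{ odd}).
\end{align*}
Its domain contains every number with core in $(n,n+T]$ except $2(w+1)$. So no trade that avoids $2(w+1)$ is profitable.

The core $w+1$ is coprime to all the other cores in $(n,n+T]$. If $2(w+1)$ is added, then the only other number that can be added is $w+1$, while both $w-1$ and $2(w-1)$ must be removed. Hence $R_T(N)=0$.

Finally, we repeat the count \eqref{exceptional} within the class $n\equiv-1\pmod{P(2T)}$. A prime $q\leq2T$ in $[u,1.4u]$ cannot divide $n+u$, because $n+u\equiv u-1\pmod q$. So $\Pi$ is coprime to $P(2T)$, and the exceptional $n$ have relative upper density $O(e^{-T/4})$ in this class. Fix $T$ so large that this is less than $1/2$. Each remaining large $n$ gives $\gg n$ values of $N$ with $R(N)=0$. Thus $\delta_0>0$, which completes the proof of Theorem \ref{main}.

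\appendix

\section{Powers of two modulo many primes}\label{app}

We prove Lemma \ref{kummer} by counting split primes in Kummer fields, as in Hooley's work on Artin's conjecture \cite{hooley}. We may assume that $\theta\geq1/2$ in (H). Fix a smooth function $\psi\geq0$ supported in $(1,3/2)$ with integral $1$, and let $\tilde\psi$ be its Mellin transform.

Let $K/\Q$ be Galois, of degree $d$ and discriminant $\Delta$. The explicit formula reads
$$ \sum_{\mathfrak a}\Lambda_K(\mathfrak a)\psi(\mathrm N\mathfrak a/x)=x-\sum_\rho\tilde\psi(\rho)x^\rho,$$
where $\rho$ runs over all zeros of $\zeta_K$. The trivial zeros contribute $O(d)$, and there are $O(\log|\Delta|+d\log(|\gamma|+2))$ non-trivial zeros with ordinate within $1$ of any given $\gamma$; see \cite[Chapter 5]{ik}. Since $\tilde\psi$ decays rapidly on vertical lines, (H) bounds the sum over zeros by $O(x^\theta(\log|\Delta|+d))$.

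On the left, the ideals whose norm is not prime contribute $O(d\sqrt x)$, and those whose norm is a ramified prime contribute $O(d\log|\Delta|)$. Every other term lies above a completely split prime. Hence
\begin{equation}\label{split}
 \sum_{q\text{ split completely in }K}\psi(q/x)\log q=\frac xd+O\big(x^\theta(1+\log|\Delta|)\big).
\end{equation}

Let $\ell\leq x^{(1-\theta)/4}$ be an odd prime. Choose $0\leq h<\ell$ with $\ell\mid h+t$, and put $a=2^hW$. We claim that $a$ is an $\ell$-th power.

Suppose not, and let $\xi$ be a primitive $\ell$-th root of unity. The fields $K_1=\Q(\xi)$ and $K_2=\Q(\xi,a^{1/\ell})$ are Galois of degrees $\ell-1$ and $\ell(\ell-1)$, and they ramify only at primes dividing $2\ell W$. The bound
$$\log|\Delta|\leq d\log d+d\sum_{p\mid\Delta}\log p$$
of \cite[Proposition 6]{serre} gives $\log|\Delta|\ll\ell^2\log x$ for both fields. By \eqref{split}, the primes that split completely in $K_1$ but not in $K_2$ have total weight
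$$ x/\ell+O(x^\theta\ell^2\log x)\gg x/\ell .$$
There are thus more than $\sqrt x$ of them in $[x,3x/2)$, so one of them, say $q$, divides $2^t-W$. But then $q\equiv1\pmod\ell$, and $a\equiv2^{h+t}$ is a non-zero $\ell$-th power modulo $q$. So $q$ splits completely in $K_2$, a contradiction.

Write $W=2^bw$ with $w$ odd. The claim shows that, for every odd prime $\ell\leq x^{(1-\theta)/4}$, the number $w$ is an $\ell$-th power and $\ell\mid t-b$. The largest such $\ell$ has $2^\ell>2x\geq w$, so $w=1$. As $2^t\neq W$, we have $t\neq b$. Therefore $|t-b|$ is at least the product of these primes, which exceeds $\exp(\frac12x^{(1-\theta)/4})$. Since $b\ll\log x$, the lemma follows with $c=(1-\theta)/5$. \qed

\end{document}
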